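# The twist-two cloud and the $1/N$ structure functions of holographic vector mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-meson contribution, of order $1/(\lambda N)$, to deep inelastic scattering off vector mesons of the D3D7-brane system, at leading power in $\Lambda^2/q^2$. The result covers every helicity, uses the exact meson wave functions and contains no free constant. It comes from two twist-two exchanges absent from the previous calculation, a mesino and a neutral vector. We find $F_2\simeq F_L\propto\Lambda^2/q^2$, while supersymmetry delays $F_1$ to order $\Lambda^4/q^4$. For the rho meson both vanish as $(1-x)^{10}$.

## 1 Introduction

The purpose of this work is to determine the $1/N$ terms that govern deep inelastic scattering (DIS) off a vector meson at strong coupling and large momentum transfer. We adopt the setting of Kovensky, Michalski and Schvellinger [1]. The target is the lightest type II vector meson of the D3D7-brane system [2] with angular momentum $l\ge2$ on $S^3$, and $l=2$ is their rho meson. The photon couples to the Cartan generator of $SU(2)_R$.

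The signature is mostly plus. The target has momentum $P$, mass $M$ and spin projection $H=0,\pm1$ on the collision axis, and $x=-q^2/(2P\cdot q)$. The photon polarizations are $n_L=(2xP+q)/q$ and $n_\pm=(e_1\pm ie_2)/\sqrt2$. We define

$$W_{h,H}=\frac1{4\pi}\sum_f(2\pi)^4\delta^4(P+q-P_f)\,\big|\langle f|n_h\cdot J(0)|P,H\rangle\big|^2 .\tag{1}$$

Parity reverses both helicities. The unpolarized structure functions are therefore

$$F_1=\tfrac13\,(W_{+,1}+W_{-,1}+W_{+,0}),\qquad F_L=F_2-2xF_1=\tfrac{2x}3\,(2W_{L,1}+W_{L,0}),\tag{2}$$

the second relation holding up to target-mass corrections.

Polchinski and Strassler [3] showed how these functions scale. The photon reaches only the region $z\lesssim1/q$ of AdS, and bringing a field of twist $\tau$ there costs $(\Lambda/q)^{\tau-1}$ in the amplitude. Our target has twist $l+2$, so the planar structure functions [4] fall at least as fast as $(\Lambda^2/q^2)^{l+1}$. At order $1/N$ the target can emit a field of lower twist, which absorbs the photon in its place. This holographic version of Sullivan's process [5] dominates at large $q^2$.

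Two-hadron final states were studied for glueballs in [6,7], for scalar mesons in [8], and for vector mesons in [1]. The last reference keeps one diagram, the exchange of a twist-three vector. It uses hard-wall wave functions and replaces a radial integral by delta functions, obtaining

$$\{F_1,F_2\}=\frac{C}{\lambda N}\Big(\frac M\Lambda\Big)^6\frac{\Lambda^2}{q^2}\,x^3(1-x)^3\,\{\tfrac12,\;4-3x\},\tag{3}$$

with $C$ undetermined. We know of no later calculation of these terms.

We find that (3) is not the leading behavior. The target can emit two fields of twist two. One is a mesino. The other is the neutral vector, which absorbs the photon by turning into a scalar. Together they give

$$F_2\simeq F_L\simeq\frac{f_2(x)}{\lambda N}\frac{\Lambda^2}{q^2},\qquad F_1\simeq\frac{f_1(x)}{\lambda N}\frac{\Lambda^4}{q^4}.\tag{4}$$

The diagram of [1] is smaller by a factor $\Lambda^2/q^2$ in both functions. Our main result, equations (21)–(23), gives $f_1$, $f_2$ and their helicity components with absolute normalization.

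As in [1], we take $1\ll\lambda\ll N$ and $\lambda^{-1/2}\ll x<1$, treat the closed strings as a fixed background, and use the power counting of [3] to discard subleading diagrams.

Section 2 derives the vertices. Section 3 identifies and evaluates the leading diagrams, and section 4 discusses the outcome. The appendices contain the radial integrals and independent checks.

## 2 Mesons and photons in the D3D7-brane system

The D7-brane lies at a distance $L$ from the D3-branes. We write $\lambda=4\pi g_sN=R^4/\alpha'^2$ and use units in which $\Lambda\equiv L/R^2=1$. Let $u^I$ be the four coordinates along the D7-brane and transverse to the D3-branes, in units of $L$. Near the boundary $z\simeq1/|u|$. The position of the brane in the remaining plane is $L[1+g(\phi+i\chi)]$, so the warp factor is

$$Z=\big(u^2+|1+g(\phi+i\chi)|^2\big)^{-2}=Z_0+gZ_1\phi+\dots,\qquad Z_0=\frac1{(1+u^2)^2},\quad Z_1=\frac{-4}{(1+u^2)^3}.\tag{5}$$

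The fields are canonically normalized if $g^2=1/(\mu_7R^8)=32\pi^6/(\lambda N)$, where $\mu_7$ is the brane tension. Through cubic order, with flat measure $d^4x\,d^4u$ and $F=dB$, the bosonic Lagrangian is

$$\mathcal L=-\frac Z4F_{\mu\nu}^2-\frac12F_{\mu I}^2-\frac{(F^+_{IJ})^2}{2Z}-\frac Z2|\partial_\mu(\phi+i\chi)|^2-\frac12|\partial_I(\phi+i\chi)|^2+\frac g4Z_1\,\chi F_{\mu\nu}\tilde F^{\mu\nu}.\tag{6}$$

The electric part of $C_4$ selects the self-dual part $F^+_{IJ}$. Its magnetic part gives the last term, whose sign will not matter. The couplings of a scalar to two vectors were used for transition form factors in [9].

The fields $B_\mu,\phi,\chi$ share the modes [2]

$$-\partial_u^2\psi_{m,l}=M^2_{m+l}Z_0\psi_{m,l},\qquad\int d^4u\,Z_0|\psi_{m,l}|^2=1,\qquad M_K^2=4(K+1)(K+2),\tag{7}$$

where $m\ge0$ is the radial number. The target has $m=0$ and $M=M_l$.

We also need the coupling to mesinos, whose spectrum is given in [10]. Equation (6) is the bosonic part of a four-dimensional $\mathcal N=2$ gauge theory. Each point $u$ carries a vector multiplet $(B_\mu,\phi+i\chi,\Xi^i)$ and a hypermultiplet $(B_I,\Theta)$, and the gauge kinetic function is $Z_0+gZ_1(\phi+i\chi)$.

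In the standard completion [11], the $SU(2)_R$ doublet $\Xi^i$ has kinetic weight $Z_0$ and $\Theta$ has weight one. They are coupled by the Weyl operator $\mathsf D$ on $\mathbb R^4$, with $\mathsf D^\dagger\mathsf D=-\partial_u^2$. The only cubic fermionic term containing $B_\mu$ is, in the conventions of [11] and up to a phase,

$$\mathcal L_{\Xi\Xi B}=\frac g2\,Z_1\,\Xi^1\sigma^{\mu\nu}\Xi^2\,F_{\mu\nu}+\text{h.c.}\tag{8}$$

No other completion can change the three-point matrix elements. The difference between two completions would be a supersymmetric trilinear form that vanishes on three bosons. In the first meson multiplet take the scalar states $\Omega_1$ annihilated by all $Q$, and in the second the scalar states $\Omega_2$ annihilated by all $\bar Q$. The form vanishes on $\Omega_1\otimes\Omega_2$ for any third argument, since that argument must be bosonic. Acting first with $\bar Q$'s and then with $Q$'s, these states generate the whole tensor product. Hence the form is zero.

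Near the boundary the fields form half-BPS superconformal multiplets [2]. We label each by the value of $l$ of its vector. Multiplet $l$ has $SU(2)_L$ spin $l/2$ and lowest twist $l+2$. Table 1 shows the case $l=0$.

| Field | Spin | $\Delta$ | Twist | $SU(2)_R$ |
|---|---|---|---|---|
| $\phi_I^-$ | 0 | 2 | 2 | triplet |
| mesino and its conjugate | 1/2 | 5/2 | 2 | doublet |
| $B_\mu$ | 1 | 3 | 2 | singlet |
| $\phi,\chi$ | 0 | 3 | 3 | singlet |

*Table 1: The $l=0$ multiplet, dual to the flavor-current multiplet.*

### 2.1 The photon vertex: the $N\to\infty$ limit

Consider a field of momentum $k$ that absorbs the photon. Let the photon move along $-e_3$, and write $k^\pm=k^0\pm k^3$ and $k_c=k_1+ik_2$. We keep $k^2$ and $k_c$ fixed as $q\to\infty$. The outgoing state has squared mass $s\simeq q^2(1-\xi)/\xi$, where $\xi=-q^2/(2k\cdot q)$.

**Reduction to the conformal theory.** The quadratic brane action, including its coupling to the photon, is even in $L$. To see this, rotate the transverse plane by $\pi$. This reverses $L$ and leaves the photon and $B$ unchanged. It flips $\phi$ and $\chi$, which do not mix with $B$. On the fermions, the $\kappa$-symmetry projector turns it into an $SO(2)$ rotation of the type IIB spinor doublet. That rotation is a symmetry of the bilinear action [12] when only the metric and five-form are present.

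The vertex sits at $z\sim1/q$, so it equals its $L=0$ value up to relative corrections of order $1/q^2$. The same accuracy applies when the incoming field is replaced by its leading boundary term. The amplitude is thus linear in the boundary coefficient, and we may read it off at timelike $k^2=-\omega^2$.

**Reduction to free fields.** At $L=0$ the vertex is a three-point function of $J^\mu$ with two half-BPS operators. These have the same $l$, because $J^\mu$ is an $SU(2)_L$ singlet. We use the following known result [13]: *in an $\mathcal N=2$ superconformal theory, the three-point function of two half-BPS multiplets with a third multiplet is fixed by its lowest component.*

The current $J^\mu$ belongs to the stress-tensor multiplet, whose lowest component is a scalar. There is then a single structure, and the Ward identity fixes its coefficient. We may consequently compute with free hypermultiplets, representing multiplet $l$ by products of $l+2$ fields.

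In a free hypermultiplet only the scalars carry $SU(2)_R$ charge, $e=\pm\frac12$. For $n\cdot q=0$, the amplitude is a phase-space integral of

$$2e\,(n\cdot p_1)\,\delta\big((p_1+q)^2\big)\,\Psi'^*\Psi .\tag{9}$$

Here $p_1$ is the momentum of the struck scalar, and $\Psi,\Psi'$ are the initial and final wave functions. We normalize states to $(2\pi)^32E\,\delta^3(\mathbf k-\mathbf k')\,\delta(\omega^2-\omega'^2)$.

The delta function gives $q^{-2}$. The phase space of $l+2$ particles grows as $s^l$, so $\Psi'=O(q^{-l})$. Finally, $n\cdot p_1$ is $O(q)$ for a longitudinal photon and $O(1)$ for a transverse one. Every member of multiplet $l$ therefore has

$$\mathcal A_L=O(q^{-l-1}),\qquad\mathcal A_\pm=O(q^{-l-2}).\tag{10}$$

**The $l=0$ amplitudes.** The normalized vector mode is $\epsilon_\mu\,zJ_1(\omega z)/2\pi$. For the mesino, $\Theta$ dominates the norm near the boundary and carries the polarization $\zeta$ of the $\Delta=5/2$ operator. We take $\zeta$ right-handed, with $\sum\zeta\zeta^\dagger=k^0+\mathbf k\cdot\boldsymbol\sigma$. The gaugino component has the same profile as the vector, with spinor $\not k\zeta/\omega$. We accordingly define the boundary coefficients by

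$$B_\mu\to\frac{z^2}{4\pi}\,j_\mu,\qquad\bar\Xi\to\frac{z^2}{4\pi}\not k\,\zeta,\tag{11}$$

so that $j=\omega\epsilon$ on shell.

In the free theory let $\Psi$ now denote the angular wave function, with unit mean square. The normalized state has overlap $2\Psi\,(2\pi)^4\delta^4(k-p_1-p_2)$ with $|p_1p_2\rangle$. Write $p_1\simeq\xi'k+p_T$, where $p_T$ is orthogonal to $k$ and $q$, has azimuth $\varphi$, and satisfies $p_T^2=\xi'(1-\xi')\omega^2$. The two-body phase space is $d\xi'd\varphi/16\pi^2$, and the delta function equals $(\xi/q^2)\,\delta(\xi'-\xi)$. Hence

$$\mathcal A=\frac{2\xi}{q^2}\int\frac{d\varphi}{2\pi}\;n\cdot(\xi k+p_T)\sum e\,\Psi'^*\Psi .\tag{12}$$

For the vector, fermion pairs carry $2/3$ of the norm. Each of the two scalar pairs has $\Psi=\epsilon\cdot(p_1-p_2)/(\sqrt2\,\omega)$. The final state must be a triplet, so it is the neutral $\phi_I^-$, with $\Psi'=\pm1/\sqrt2$. The four scalars contribute equally:

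$$\sum e\,\Psi'^*\Psi=(2\xi-1)\,c+\frac{2\,j\cdot p_T}{\omega^2},\qquad c\equiv\frac{j^+}{k^+}.$$

The part of $j$ orthogonal to $k$ and $q$ is $j-ck$, and (12) becomes

$$\mathcal A_B=\frac{2\xi^2}{q^2}\Big[(3\xi-2)\,c\;n\cdot k+(1-\xi)\,n\cdot j\Big].\tag{13}$$

The neutral vector therefore does absorb the photon. Appendix B rederives (13) from the brane action.

For the mesino write $\zeta=(ak^+,\,ak_c+b)/\sqrt{k^+}$. Then $a$ and $b/\omega$ are the amplitudes for light-front helicity $+\frac12$ and $-\frac12$. A scalar and a right-handed fermion with total spin $\frac12$ have

$$\Psi=\sqrt2\,\Big[\sqrt{1-\xi}\;a-\sqrt\xi\;e^{-i\varphi}\,b/\omega\Big].$$

In the final state the fermion moves along the axis, up to angles of order $1/q$. So $\Psi'=\sqrt2$ for one spin state, and the other is negligible. Equation (12) gives

$$\mathcal A_\Xi=\pm\frac{2\xi^2}{q^2}\sqrt{1-\xi}\,\Big[a\;n\cdot k-\frac b2\,(n_1-in_2)\Big].\tag{14}$$

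The conjugate mesino follows by parity.

## 3 DIS at order $1/N$

### 3.1 Leading diagrams for vector mesons

In the diagrams of interest the target emits a virtual field of momentum $k=P-p$ and leaves behind a spectator of momentum $p$. The virtual field then absorbs the photon.

The $s$-channel and contact diagrams require the target itself to reach $z\sim1/q$. So does the region where the spectator's mass or transverse momentum is of order $q$. By the power counting of [3], these amplitudes are $O(q^{-l-1})$, which is at most $O(q^{-3})$.

By (10), exchange of multiplet $0$ gives $\mathcal A_L\sim q^{-1}$ and $\mathcal A_\pm\sim q^{-2}$. Any higher multiplet loses at least one more power of $q$ in each amplitude. In particular, the $l=1$ vector of [1] contributes $O(q^{-4})$ to $F_2$ and $O(q^{-6})$ to $F_1$.

Only the fields of table 1 remain. Equation (6) has no cubic vertex joining the target to $\phi_I^-$. The singlets $\phi,\chi$ could absorb the photon only by becoming $\phi_I^-$, and this is forbidden because the bosonic action is even in $B$. Two kinds of channel survive:

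1. The neutral vector is exchanged, and the spectator is $\phi$ or $\chi$.
2. One of the four mesino species is exchanged, and the spectator is a mesino.

In both cases the spectator has the same $S^3$ harmonic as the target, any radial number $m$, and mass $M_X=M_{m+l}$.

We work in the target rest frame and set $k^+=yM$, $\bar y=1-y$ and $\kappa=|k_c|^2$. Then

$$\xi=\frac xy,\qquad D\equiv Mp^-=\frac{\kappa+M_X^2}{\bar y},\qquad Mk^-=M^2-D,\qquad t\equiv k^2=\kappa+y(D-M^2)\ge0 .\tag{15}$$

Let $\epsilon$ be the target polarization. We drop overall phases from here on. For a spectator $\phi$, equation (6) gives

$$(tZ_0-\partial_u^2)\,B^\nu=gZ_1\,\psi_{0,l}\psi^*_{m,l}\;k_\mu\,(P^\mu\epsilon^\nu-P^\nu\epsilon^\mu).$$

For a spectator $\chi$ the last tensor is replaced by its dual. Both sources are conserved, so $B_I$ is not excited.

For the mesino, the equations have the form $Z_0\not k\,\bar\Xi+\mathsf D^\dagger\Theta=S$ and $\not k\,\Theta+\mathsf D\bar\Xi=0$. Eliminating $\Theta$ and using (8),

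$$(tZ_0-\partial_u^2)\,\bar\Xi=\not k\,S,\qquad S=gZ_1\,\psi_{0,l}\psi^*_{m,l}\,\frac M2\,(\boldsymbol\epsilon\cdot\boldsymbol\sigma)\,\eta .$$

The spectator spinor obeys $\sum\eta\eta^\dagger=p^0+\mathbf p\cdot\boldsymbol\sigma$.

The same operator appears in both equations. As $u\to\infty$, its Green function tends to $\mathcal V(t,u')/(4\pi^2u^2)$, where $\mathcal V$ is the bulk-to-boundary propagator and $\mathcal V(0,u')=1$. All channels thus share one form factor,

$$\mathcal F_m(t)=-\int d^4u\;Z_1\,\mathcal V(t,u)\,\psi_{0,l}\,\psi^*_{m,l}.\tag{16}$$

Comparison with (11) gives, in units of $g\mathcal F_m(t)/\pi$,

$$j_\phi=M\,(\mathbf k\cdot\boldsymbol\epsilon,\;k^0\boldsymbol\epsilon),\qquad j_\chi=M\,(0,\;\mathbf k\times\boldsymbol\epsilon),\qquad\zeta=\frac M2\,(\boldsymbol\epsilon\cdot\boldsymbol\sigma)\,\eta .\tag{17}$$

Appendix A evaluates (16) exactly. With $\alpha=l+\frac32$ and $\nu=m+\alpha$, it is the rational function

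$$\mathcal F_m(t)=r_m\,(\mathcal D^2G)(\nu),\qquad r_m=4^{l+2}(2l+1)!\,\sqrt{\alpha\nu\binom{m+2l+2}{m}},\tag{18}$$

where

$$G(\nu)=\prod_{i=0}^l\frac1{t-1+4(\nu+2i-l)^2},\qquad(\mathcal DG)(\nu)=\frac{(\nu+\alpha)G(\nu+1)+(\nu-\alpha)G(\nu-1)}{2\nu}-G(\nu).$$

### 3.2 Structure functions for each helicity

At large $q$ the sum over the heavy final meson becomes an integral over $s$. Together with its momentum integral, it removes the delta function in (1) and leaves a factor $2\pi$. The spectator phase space is $dy\,d\kappa/(16\pi^2\bar y)$. Therefore

$$W_{h,H}=\frac1{32\pi^2}\sum_m\int_x^1\frac{dy}{\bar y}\int_0^\infty d\kappa\sum_{\rm channels}|\mathcal A|^2 .\tag{19}$$

The channels have distinct final states and do not interfere. For a longitudinal photon we use $n_L\cdot k\simeq-q/2\xi$ and $n_L\cdot j\simeq c\,n_L\cdot k$.

**Vector exchange.** For $H=1$ we have $\boldsymbol\epsilon=\mathbf n_+$, and (17) gives

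$$c_\phi=\frac{k_c}{\sqrt2\,y},\qquad\mathbf j_{\phi\perp}=Mk^0\boldsymbol\epsilon,\qquad c_\chi=ic_\phi,\qquad\mathbf j_{\chi\perp}=-iMk^3\boldsymbol\epsilon .$$

Thus $\sum|c|^2=\kappa/y^2$. For $h=+$ only the first term of (13) contributes. For $h=-$ the two brackets are, up to phases,

$$\frac{(3\xi-2)\kappa}{2y}+(1-\xi)Mk^0,\qquad\frac{(3\xi-2)\kappa}{2y}-(1-\xi)Mk^3 .$$

Their sum involves $k^-$ and their difference involves $k^+$, both known from (15).

For $H=0$ we have $c_\phi=M$, $\mathbf j_{\phi\perp}=0$, $c_\chi=0$ and $\mathbf j_{\chi\perp}=M\,\mathbf k\times\mathbf e_3$.

**Mesino exchange.** The bracket in (14) equals $(ak_c-b)/\sqrt2$ for $h=+$ and $ak_c^*/\sqrt2$ for $h=-$. In terms of the components of $\zeta$,

$$a=\frac{\zeta_1}{\sqrt{k^+}},\qquad ak_c-b=\frac{2k_c\zeta_1-k^+\zeta_2}{\sqrt{k^+}}.$$

The spin sums are $\sum|\eta_1|^2=\bar yM$, $\sum|\eta_2|^2=D/M$ and $\sum\eta_2\eta_1^*=-k_c$. They give

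$$\begin{array}{c|c|c|c}
H&\zeta&\sum|a|^2&\sum|ak_c-b|^2\\\hline
1&M(\eta_2,0)/\sqrt2&D/2y&2\kappa D/y\\
0&M(\eta_1,-\eta_2)/2&M^2\bar y/4y&M^2[4(1-2y)\kappa+y^2D]/4y\\
-1&M(0,\eta_1)/\sqrt2&0&M^4y\bar y/2
\end{array}\tag{20}$$

We multiply by two for the doublet, and add the conjugate species by reversing both helicities.

**Results.** The overall constant is $g^2/(32\pi^4)=\pi^2/(\lambda N)$. Restoring $\Lambda$, the leading powers are

$$\boxed{\,W_{L,H}=\frac{\pi^2}{\lambda N}\,\frac{\Lambda^2}{q^2}\sum_{m=0}^\infty\int_x^1\frac{dy}{\bar y}\int_0^\infty d\kappa\;\mathcal F_m(t)^2\;\xi^2\,U_{L,H}\,}\tag{21}$$

$$\boxed{\,W_{\pm,H}=\frac{4\pi^2}{\lambda N}\,\frac{\Lambda^4}{q^4}\sum_{m=0}^\infty\int_x^1\frac{dy}{\bar y}\int_0^\infty d\kappa\;\mathcal F_m(t)^2\;\xi^4\,U_{\pm,H}\,}\tag{22}$$

The integrands are in units $\Lambda=1$, with $\xi,D,t$ given by (15) and $\mathcal F_m$ by (18). The weights are

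$$\begin{aligned}
U_{L,1}&=(2\xi-1)^2\frac{\kappa}{y^2}+(1-\xi)\frac Dy,\\
U_{L,0}&=(2\xi-1)^2M^2+(1-\xi)\frac{M^2\bar y}{y},\\
U_{+,1}&=(3\xi-2)^2\frac{\kappa^2}{2y^2}+(1-\xi)\frac{2\kappa D}{y},\\
U_{-,1}&=\frac12\Big[(3\xi-2)\frac\kappa y-(1-\xi)(D-M^2)\Big]^2+\frac{(1-\xi)^2y^2M^4}2+\frac{1-\xi}2\Big[\frac{\kappa D}y+y\bar yM^4\Big],\\
U_{+,0}&=\frac{M^2\kappa}2\big[(3\xi-2)^2+(1-\xi)^2\big]+(1-\xi)\frac{M^2}{4y}\big[(5-9y)\kappa+y^2D\big].
\end{aligned}\tag{23}$$

In each line the last term comes from the mesinos and the rest from the vector.

Equation (2) now gives $F_1$ and $F_2\simeq F_L$. The tensor-polarized function of [14] is $b_2\simeq2x(W_{L,0}-W_{L,1})$. None of these depends on the charge of the target. For the rho meson, $l=2$, $M^2=48$ and $M_X^2=4(m+3)(m+4)$.

**Convergence.** Appendix A proves that $|\mathcal F_m|\le C_l\,\nu^{l+3/2}(t+M_X^2)^{-l-3}$. Since $M^2\le\bar yD$, we have $t+M_X^2=D-yM^2\ge\frac34D$. Hence

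$$\mathcal F_m^2\le C_l'\,\nu^{2l+3}D^{-2l-6}.\tag{24}$$

Each $y^2U_{h,H}$ is bounded by a constant times $D^2$. The integrals therefore converge, and the $m$-th term is $O(m^{-2l-3})$. No cutoff is needed. The same bound justifies taking the following two limits under the sum and integrals.

**Large $x$.** Set $\bar y=(1-x)\beta$ with $0<\beta<1$. As $x\to1$ we have $t\simeq D$ and $(1-\xi)D\to(\kappa+M_X^2)(1-\beta)/\beta$, so every weight has a finite positive limit. Appendix A gives $\mathcal F_m\propto t^{-l-3}$ with a nonzero coefficient. It follows that

$$W_{h,H}\sim\text{const}\times(1-x)^{2l+6},\qquad x\to1,\tag{25}$$

with a positive constant for every helicity.

**Small $x$.** Change variables using $x\,dy/y^2=-d\xi$. At fixed $\xi$ we have $y\to0$ and $t\to\kappa$, and only the $1/y^2$ terms of (23) survive. The remaining integrals over $\xi$ are

$$\int_0^1\xi^2(2\xi-1)^2d\xi=\frac2{15},\qquad\int_0^1\xi^4(3\xi-2)^2d\xi=\frac3{35}.$$

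With $I_p=\sum_m\int_0^\infty dt\,t^p\mathcal F_m(t)^2$, we obtain for $\lambda^{-1/2}\ll x\ll1$

$$F_2\to\frac{8\pi^2I_1}{45\,\lambda N}\,\frac{\Lambda^2}{q^2},\qquad xF_1\to\frac{4\pi^2I_2}{35\,\lambda N}\,\frac{\Lambda^4}{q^4},\qquad\frac{b_2}{F_2}\to-\frac32 .\tag{26}$$

## 4 Discussion and conclusions

Equations (21)–(23) give the complete two-meson contribution to each helicity structure function at its leading power. Table 2 compares them with (3) for the rho meson.

| | Reference [1] | This work |
|---|---|---|
| Exchanged fields | vector of twist 3 | vector and mesinos of twist 2 |
| Radial integral | approximate | exact |
| Normalization | undetermined | fixed |
| Power of $F_2$ | $\Lambda^2/q^2$ | $\Lambda^2/q^2$ |
| Power of $F_1$ | $\Lambda^2/q^2$ | $\Lambda^4/q^4$ |
| $F_1,F_2$ as $x\to1$ | $(1-x)^3$ | $(1-x)^{10}$ |
| $F_2$ at small $x$ | $x^3$ | constant |
| Polarization | averaged | each helicity |

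*Table 2: The $1/N$ structure functions of the rho meson.*

We confirm the conclusion of [1] that the large-$N$ and high-energy limits do not commute. By (10), the planar terms are $F_2=O(q^{-2l-2})$ and $F_1=O(q^{-2l-4})$. The terms computed here exceed them once $q^2/\Lambda^2\gg(\lambda N)^{1/l}$.

The suppression of $F_1$ is a consequence of supersymmetry. The photon vertex is that of free hypermultiplets, where only scalars are charged. In the bulk it arises from a cancellation between minimal and magnetic couplings, shown for vectors in appendix B. Pauli couplings were already known to matter in holographic DIS off fermions [15]. For this photon, the cancellation also removes the $(\Lambda^2/q^2)^{l+1}$ term of the planar $F_1$ quoted in [1].

Reference [1] fits three lattice moments of $F_1$ with two constants, using the shape (3). Since that shape is not the leading term of the model, the agreement does not test the D3D7-brane system. We make no new fit.

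Like [1], we have not computed the effects of propagating closed strings. They enter at order $\lambda/N$ through meson–glueball mixing, and at order $1/N^2$ through glueball emission. Mixing cannot alter the $\Lambda^2/q^2$ term of $F_2$, because no twist-two supergravity field has the spin and $SO(4)$ quantum numbers of the target. Either effect could, however, compete with the small $F_1$ found here. Equation (22) is a statement about the meson sector.

## Appendix A: Radial integrals

Form factors in this model are known to reduce to finite sums of poles [16]. Here we obtain (16) in closed form for all $m$ and $l$.

Let $w=(u^2-1)/(u^2+1)$. Then

$$d^4u=\frac{(1-w^2)\,dw\,d\Omega_3}{(1-w)^4},\qquad Z_0=\frac{(1-w)^2}4,\qquad Z_1=-\frac{(1-w)^3}2 .$$

The modes (7) are $\psi_{m,l}=2(1-w)(1-w^2)^{l/2}p_m(w)\,Y^l$. The $p_m\propto C_m^\alpha$ are Gegenbauer polynomials, orthonormal for the weight $(1-w^2)^{l+1}$. The mode expansion of the Green function gives

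$$\mathcal V=4(1-w)\sum_{K\ge0}\frac{(2K+3)\,C_K^{3/2}(w)}{t+M_K^2},$$

and therefore

$$\mathcal F_m=8\sum_K\frac{2K+3}{t+M_K^2}\int_{-1}^1dw\,(1-w^2)^{l+1}(1-w)^2\,p_0\,p_m\,C_K^{3/2}.\tag{27}$$

Let $R_m$ be the same expression without the factor $(1-w)^2$. Orthogonality of $p_m$ requires $K\ge m$, and orthogonality of $C_K^{3/2}$ requires $K\le m+2l$. Parity then leaves the $l+1$ poles $K=m,m+2,\dots,m+2l$.

At large $t$, the coefficient of $t^{-i-1}$ in $R_m$ is proportional to $\mathsf L^i[(1-w^2)^lp_m]$ evaluated at $w=1$. Here $\mathsf L$ is the Gegenbauer operator with eigenfunctions $C_K^{3/2}$ and eigenvalues $M_K^2$. Each application of $\mathsf L$ lowers the order of the zero at $w=1$ by at most one, so $R_m=O(t^{-l-1})$. A rational function with $l+1$ simple poles and this decay has a constant numerator:

$$R_m=\frac{r_m}{\prod_{i=0}^l(t+M^2_{m+2i})}=r_m\,G(\nu).$$

We fix $r_m$ from the pole $K=m$. Let $h_m$ be the squared norm of $C_m^\alpha$, so that $h_m/h_0=\alpha\,(2\alpha)_m/(\nu\,m!)$. Comparing leading coefficients of the polynomials, the residue is

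$$8(2m+3)\,\frac{(3/2)_m}{(\alpha)_m}\sqrt{\frac{h_m}{h_0}}.$$

Multiplying by $\prod_{i=1}^l(M^2_{m+2i}-M_m^2)=16^l\,l!\,(m+\frac52)_l$ gives the value of $r_m$ in (18).

This $r_m$ is proportional to $p_m(1)$, with a factor independent of $m$. The polynomials $\hat p_m=p_m/p_m(1)$ obey

$$2\nu\,w\,\hat p_m=(\nu+\alpha)\,\hat p_{m+1}+(\nu-\alpha)\,\hat p_{m-1}.$$

Each factor $w-1$ in (27) therefore acts on $G$ as $\mathcal D$, which proves (18).

As a check, take $l=2$ and $t=0$. Equation (18) gives $\mathcal F_0=2$ and $\mathcal F_1=-\frac23$. The same values follow directly from (16) with $\mathcal V=1$.

To bound $\mathcal F_m$, write

$$\mathcal DG=\tfrac12\big[G(\nu+1)-2G(\nu)+G(\nu-1)\big]+\frac{\alpha}{2\nu}\big[G(\nu+1)-G(\nu-1)\big].$$

Assign degree one to $\nu$ and degree two to $t$. The operator $\mathcal D$ lowers the degree by at least two. It preserves evenness in $\nu$, and on even functions it creates no pole at $\nu=0$.

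Since $G$ is even, $\mathcal D^2G$ is a polynomial of degree at most $2l+4$ divided by $\prod_{K=m-2}^{m+2l+2}(t+M_K^2)$. For $m\ge2$ and $t\ge0$, each of these $2l+5$ factors is comparable to $t+M_X^2$. With $r_m=O(\nu^{l+3/2})$, this gives the bound used in (24).

Finally, $\mathcal D^2$ annihilates $1$ and $\nu^2$, while $\mathcal D^2\nu^4=8(l+2)(l+3)$. In the large-$t$ expansion of $G$, the power $\nu^4$ first appears as $8(l+1)(l+2)\,\nu^4\,t^{-l-3}$. Hence

$$\mathcal F_m(t)\simeq64\,(l+1)(l+2)^2(l+3)\,r_m\,t^{-l-3},\qquad t\to\infty .$$

Together with continuity on $t\ge0$, this extends the bound to $m=0,1$.

## Appendix B: Checks of the vertices

**The photon vertex from the brane action.** The linearized uplift of a gauge field $A$ along a Killing vector $v$ is [17]

$$\delta g_{Mi}=A_Mv_i,\qquad\delta F_5=(1+*)\,\tfrac12\,dv\wedge*_5F_A .$$

Here $M,N$ are AdS$_5$ indices, $i$ is an $S^3$ index, and $F_A=dA$. On $S^3$ we have $|v|^2=\frac14$ and $dv=\pm2*v$, the sign distinguishing the two $SU(2)$ factors.

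The Dirac–Born–Infeld action gives $A^Mv^iF_{Mb}F_i{}^b$, with $b$ running over the brane. The Wess–Zumino term, discarded in [1], gives $\frac14\,v\wedge*_5F_A\wedge F\wedge F$ up to orientation. For the scalar $B_i=2\phi_Iv_i$ and for type II modes, integration by parts yields

$$\delta\mathcal L=-\frac{1+\varsigma}4\,\phi_I\,F_A^{MN}F_{MN}+A^MF_{MN}\,v\!\cdot\!\partial B^N+\frac\varsigma2\,F_A^{MN}B_M\,v\!\cdot\!\partial B_N .\tag{28}$$

The terms with $\varsigma=\pm1$ come from the Wess–Zumino action.

For $SU(2)_L$ the scalar has $\Delta=6$. Its coupling to two currents is extremal and must vanish [18], so $\varsigma=-1$. Therefore $\varsigma=+1$ for $SU(2)_R$.

With $A_\mu=n_\mu\,qzK_1(qz)$ and the normalized mode $\phi_I=z^2J_0(\sqrt s\,z)/2\pi$, the first term of (28) gives

$$\mathcal A_B=\frac14\int_0^\infty dz\,J_0(\sqrt s\,z)\Big[2q^2z^3K_0(qz)\;n\cdot j+(q\cdot k\;n\cdot j-q\cdot j\;n\cdot k)\,qz^4K_1(qz)\Big].$$

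The integrals are

$$\int_0^\infty z^3J_0K_0\,dz=\frac{4\xi^2(2\xi-1)}{q^4},\qquad\int_0^\infty qz^4J_0K_1\,dz=\frac{16\xi^3(3\xi-2)}{q^4}.$$

Using $q\cdot k=-q^2/2\xi$ and $q\cdot j\simeq c\,q\cdot k$, we recover (13), including its normalization.

Next take an incoming longitudinal vector $B_\mu\propto k_\mu$, a transverse photon, and an outgoing transverse polarization $\epsilon'$. The last two terms of (28) combine into a multiple of $(1-\varsigma)(k\cdot q)(n\cdot\epsilon'^*)$. This vanishes for $SU(2)_R$, as (10) requires. The equality of electric and magnetic form factors quoted in [16] corresponds to $\varsigma=-1$.

**The relative weight of mesinos and vectors.** Supercharges that preserve the light front relate the $H=1$ target to a scalar meson. The total twist-two density should then be the same for both. From section 3.2, the vector target has

$$\sum|c|^2+\sum_{\text{4 species}}|a|^2=\frac\kappa{y^2}+\frac Dy .$$

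For a target $\phi$, the vertices are $gZ_1\phi$ times the kinetic terms of the vector multiplet, including its auxiliary triplet. The steps of section 3.1 then give

$$\Big(\frac\kappa{y^2}+M_X^2\Big)+\frac{\kappa+(1-2y)^2M_X^2}{y\bar y}+3M_X^2$$

for the vector, the mesinos and $\phi_I^-$ respectively. The two totals agree because $(1-2y)^2+4y\bar y=1$.
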